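\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{{\rm id}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\langle t\rangle}

\begin{document}

\title[Generic gauges and dimensions for circle diffeomorphisms]
{Generic Hausdorff gauges and dimensions of the invariant measures
for circle diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For any irrational number $\alpha$ and any concave gauge $\varphi$, we prove
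an alternative for the $C^\infty$ circle diffeomorphisms of rotation number
$\alpha$. With respect to the Hausdorff measure $\HH^\varphi$, the invariant
measure is either generically singular or always absolutely continuous, and an
explicit condition on the continued fraction of $\alpha$ decides which. We
also compute the generic Hausdorff dimension of the invariant measure in class
$C^r$ for every $r\geq1$, including the critical class $C^2$.
\end{abstract}

\maketitle

\section{Introduction}
For $1\le r\le\infty$, let $F^r$ be the space of orientation preserving $C^r$
diffeomorphisms of $S^1=\R/\Z$. For finite non-integer $r$ we mean by this the
closure of $F^\infty$ in the H\"older topology. Let
$\alpha=[a_1,a_2,\dots]\in(0,1)$ be irrational, with convergents $p_n/q_n$.
The elements of $F^r$ of rotation number $\alpha$ form a Baire space
$F^r_\alpha$. It contains the set $O_\alpha$ of the $C^\infty$ conjugates of
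the rotation $R_\alpha$. Each $f\in F^r_\alpha$ preserves exactly one
probability measure $\mu_f$.

By the work of M. R. Herman \cite{H} and J.-C. Yoccoz \cite{Y1}, $O_\alpha$
differs from $F^\infty_\alpha$ exactly when $\alpha$ is Liouville, that is,
when
$$\nu=\limsup_{n\to\infty}\frac{\log q_{n+1}}{\log q_n}$$
is infinite. In all cases one has the following.

\begin{theorem}[Yoccoz \cite{Y2}]\label{ty}
The $C^\infty$ closure of $O_\alpha$ is $F^\infty_\alpha$.
\end{theorem}

For Liouville $\alpha$, V. Sadovskaya \cite{S} realized every number in
$[0,1]$ as the Hausdorff dimension $\dim_H(\mu_f)$ for some
$f\in F_\alpha^\infty$. S. Matsumoto \cite{M1} then proved that
$\dim_H(\mu_f)=0$ on a countable intersection of $C^0$ open and $C^\infty$
dense subsets of $F^\infty_\alpha$. See \cite{M2} for related density results.
Our first aim is to determine exactly how small the generic measure is.

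A {\em gauge} is a continuous increasing concave function $\varphi$ on
$[0,\infty)$ with $\varphi(0)=0$. We write $\mu_f\perp\HH^\varphi$ if $\mu_f$
is carried by a null set of the associated Hausdorff measure $\HH^\varphi$.
For $2<r<\infty$ and $K>1$, define $Q_n$ and $P_n=P_n(r,K)$ by
\begin{equation}\label{eQ}
Q_0=K,\qquad Q_{n+1}=\min\Big\{\frac{q_{n+1}}{q_n}Q_n,\ Q_n^{r-1}\Big\},
\qquad P_n=\frac{Kq_{n+1}}{Q_{n+1}}.
\end{equation}

\begin{Theorem}\label{t1}
Let $\alpha$ be irrational and $\varphi$ a gauge. Consider the condition
\begin{equation}\label{estar}
\liminf_{n\to\infty}\ q_n\,\varphi\Big(\frac1{q_nP_n(r,2)}\Big)=0
\quad\mbox{for every }r>2.
\end{equation}

{\rm(1)} If it holds, then $\mu_f\perp\HH^\varphi$ for all $f$ in a countable
intersection of $C^0$ open and $C^\infty$ dense subsets of $F_\alpha^\infty$.

{\rm(2)} If it fails, then for every $f\in F_\alpha^\infty$ there is $C$ such
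that $\mu_f(J)\le C\varphi(\abs J)$ for all arcs $J$. In particular $\mu_f$ is
absolutely continuous with respect to $\HH^\varphi$.
\end{Theorem}

\begin{corollary}\label{c1}
{\rm(1)} A gauge satisfies (\ref{estar}) for all Liouville numbers if and only
if $\varphi(t)=O(t^d)$ as $t\to0$ for some $d>0$.

{\rm(2)} A gauge equal to $(\log 1/t)^{-b}$ near $0$, where $b>0$, satisfies
(\ref{estar}) if and only if $\limsup q_n^{-1/b}\log q_{n+1}=\infty$.
\end{corollary}

The theorem of \cite{M1} corresponds to the ``if'' part of (1).

Our second aim is the generic dimension in finite smoothness. The conjugacy to
$R_\alpha$ is known to be $C^1$ when $r>\nu+1$ (\cite{KO1}, see also
\cite{KT}). In class $C^2$, the measure $\mu_f$ is absolutely continuous if
the $a_n$ are bounded \cite{KO2}, and it can be singular otherwise \cite{HS}.
Dimension estimates are available for the minimal sets of Denjoy
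counterexamples \cite{KS}, and for maps with breaks or critical points
\cite{KK,T}. Put
$$
P_n^*=\max_{S\subset\{0,\dots,n\}}\ \prod_{j\in S}
\min\Big\{a_{j+1},\ \frac{a_{j+1}^2}{\#S}\Big\},
$$
and
$$
\Delta_r(\alpha)=\begin{cases}
0&\mbox{if }1\le r<2,\\[1mm]
\displaystyle\liminf_{n\to\infty}\frac{\log q_n}{\log(q_nP_n^*)}
&\mbox{if }r=2,\\[4mm]
\displaystyle\lim_{K\to\infty}\liminf_{n\to\infty}
\frac{\log q_n}{\log(q_nP_n(r,K))}&\mbox{if }2<r<\infty.
\end{cases}
$$
The limit in $K$ is nondecreasing (see 2.4).

\begin{Theorem}\label{t2}
For any irrational $\alpha$ and any $1\le r<\infty$, the equality
$\dim_H(\mu_f)=\Delta_r(\alpha)$ holds on a residual subset of $F_\alpha^r$.
Moreover $\dim_H(\mu_f)\ge\Delta_2(\alpha)$ for every $f\in F^2_\alpha$.
\end{Theorem}

It follows that the generic dimension is zero if and only if $r<2$ or $\alpha$
is Liouville. The class $C^2$ behaves differently from the classes on either
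side of it. For $\alpha=[1,2,3,\dots]$ the generic dimension is $0$ if $r<2$,
is $1/2$ if $r=2$, and is $1$ if $r>2$. These facts are checked in 7.4. We do
not determine the exact gauges for finite $r$.

The reduction to a neighbourhood of $R_\alpha$ by Theorem \ref{ty} is taken
from \cite{M1}. The lower bounds come from an inductive study of the closest
returns, in the line of \cite{H,Y1,KO1,KT}. For $r=2$ we also use the idea of
\cite{KO2} that the errors at the successive levels are square summable. The
upper bounds use successive conjugations, as in \cite{FS,S,M1}, and the known
device of spreading a perturbation along a tower (compare \cite{HS,BG}). What
makes them sharp is an unequal distribution of the perturbation among the
floors.

\section{Preliminaries}
2.1. \ \ Put $q_{-1}=p_0=0$, $p_{-1}=q_0=1$, $\alpha_n=\abs{q_n\alpha-p_n}$
and $\theta_n=\alpha_n/\alpha_{n-1}$. Both $q_n\alpha_{n-1}$ and
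$a_{n+1}\theta_n$ lie in $[1/2,1]$, and $\theta_n\theta_{n+1}<1/2$.

We identify $f\in F^2_\alpha$ with its lift of translation number $\alpha$,
and write $Nf=D\log Df$, $T(x)=x+1$ and $f_n=T^{-p_n}f^{q_n}$. Let $I_n(x)$ be
the interval between $x$ and $f_n(x)$, let $m_n(x)$ be its length, and put
$$\rho_n(f)=\min_x m_n(x)/\alpha_n.$$
The following facts are classical \cite{H}. The arcs $f^iI_{n-1}(x)$
($0\le i<q_n$) and $f^iI_n(x)$ ($0\le i<q_{n-1}$) tile the circle. We have
$\mu_f(I_n(x))=\alpha_n$, and $m_n$ takes the value $\alpha_n$. Denjoy's
inequality says that $\abs{\log Df_n}\le\int_{S^1}\abs{Nf}$. We also need
\begin{equation}\label{eH}
Df_n\to1\quad\mbox{uniformly.}
\end{equation}
This goes back to \cite[Chap.~VII]{H}. For $C^2$ maps it is the improved
Denjoy--Koksma inequality of \cite{NT}, applied to the $C^1$ function
$\log Df$.

The {\em chart of level $n$ at $x$} is the affine coordinate $t$ in which $x$
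and $f_{n-1}(x)$ become $0$ and $1$. The expressions of $f_{n-1}$ and $f_n$ in
it are denoted by $A$ and $B$. Let $J_i$ be the image by $f^i$ of
$\{\abs t\le1\}$. Assume $\abs{Df_{n-1}-1}\le1/100$. Then $-2<B(0)<0$, and
$J_0$ lies between $f_{n-1}^{-2}(x)$ and $f_{n-1}(x)$. Hence the arcs $J_i$
($0\le i<q_n$) cover almost every point of $S^1$ at most three times, and
\begin{equation}\label{eJ}
m_{n-1}(f^ix)\le\abs{J_i}\le4m_{n-1}(f^ix),\qquad
\sum_{i<q_n}\abs{J_i}\le3.
\end{equation}

\bigskip
2.2. \ \ A set is $\HH^\varphi$-null if it has countable covers by arcs $J$
with $\sum\varphi(\abs J)$ arbitrarily small. The dimension $\dim_H(\mu)$ is
the infimum of the Hausdorff dimensions of the sets of full measure. It is at
least $d$ if $\mu(J)\le C\abs J^d$ for all arcs. We often use that
$\varphi(Lt)\le L\varphi(t)$ for $L\ge1$.

\begin{lemma}\label{lF}
If $f\in F_\alpha^2$ and $\liminf q_n\varphi(\rho_n(f)/q_n)>0$, then
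$\mu_f(J)\le C\varphi(\abs J)$ for all arcs $J$.
\end{lemma}

{\sc Proof}. Let $\alpha_n\le\mu_f(J)<\alpha_{n-1}$. Then $J$ contains at
least $\mu_f(J)/2\alpha_n$ nonoverlapping arcs $I_n(x)$, so that
$\abs J\ge\mu_f(J)\rho_n/2$. Since $q_n\mu_f(J)\le1$, concavity gives
$\varphi(\abs J)\ge\frac12\mu_f(J)\,q_n\varphi(\rho_n/q_n)$. \qed

\bigskip
2.3. \ \ Let $\norm\cdot_0$ be the supremum norm and $[\,\cdot\,]_\gamma$ the
$\gamma$-H\"older seminorm. For an integer $j\ge0$ and $0<\gamma\le1$, put
$\norm\psi_{j+\gamma}=\max_{i\le j}\norm{D^i\psi}_0+[D^j\psi]_\gamma$. For
$2<r<\infty$ we always write
$$s=r-2,\qquad r=k+\gamma\quad(k\ge2\mbox{ an integer},\ 0<\gamma\le1).$$
The letters $C$ and $c$ denote positive constants, which depend only on $r$
unless something else is said. An element $f$ of $F^r_\alpha$ is $C^r$ close
to $R_\alpha$ as soon as $\norm{Nf}_{r-2}$ is small, because $f-R_\alpha$ and
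$\log Df$ have zeros.

\begin{lemma}\label{lC}
Let $g_1,\dots,g_l$ be orientation preserving diffeomorphisms of $S^1$, or of
an interval of length at most $1$. If $\sum\norm{Ng_i}_s\le\sigma\le C_0$,
then $\norm{D^2(g_l\cdots g_1)}_s\le C\sigma$, where $C$ depends only on $r$
and $C_0$.
\end{lemma}

{\sc Proof}. Each $G_i=g_i\cdots g_1$ has derivative $1$ somewhere, so
$\abs{\log DG_i}\le\sigma$. We have
$$NG_i=\sum_{j\le i}(Ng_j\circ G_{j-1})\,DG_{j-1}.$$
Thus a uniform bound for the $\norm{DG_j}_u$ gives $\norm{NG_i}_u\le C\sigma$,
and this in turn bounds $\norm{DG_i}_{u+1}$. Apply this for
$u=0,\gamma,1+\gamma,\dots,s$. \qed

\bigskip
2.4. \ \ Put $b_n=\log(q_{n+1}/q_n)$. An {\em $r$-sequence} is a positive
solution $(v_n)_{n\ge n_0}$ of
$$v_{n+1}=v_n+\min\{b_n,sv_n\}.$$
It tends to infinity. For $\lambda>0$ we associate with it
$$P_n[\lambda]=\exp\sum_{j=n_0}^n(b_j-\lambda sv_j)^+.$$
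The main example is $v_n=\log Q_n$, with $n_0=0$. There $P_n[1]=P_n(r,K)$,
which is therefore nonincreasing in $K$. Since $K\le Q_n\le Kq_n$, we have
\begin{equation}\label{eP}
K^{-s}q_{n+1}q_n^{1-r}\le P_n(r,K)\le q_{n+1}.
\end{equation}

\begin{lemma}\label{lv}
{\rm(1)} $\abs{\log P_n[\lambda]-\log P_n[1]}\le C\abs{\lambda-1}v_n$ for
$\lambda\ge1/2$.

{\rm(2)} Let $r'-2=4(r-2)$. For any $r$-sequence $(v_n)$ and any $r'$-sequence
$(v'_n)$, the ratios $P'_n[1/2]/P_n[1]$ and $P'_n[1]/P_n[2]$ are bounded from
above.
\end{lemma}

{\sc Proof}. (1) The $j$-th terms differ by at most $\abs{\lambda-1}sv_j$, and
only if $b_j\ge sv_j/2$. For such $j$ we have $v_{j+1}\ge(1+s/2)v_j$, so these
$v_j$ have sum at most $Cv_n$.

(2) It is enough to show that $v_n'\ge v_n/2$ for large $n$. Let
$x_n=\min\{v_n'/v_n,1/2\}$. Then $v'_{n+1}-v'_n\ge2x_n(v_{n+1}-v_n)$, whence
$$\frac{v'_{n+1}}{v_{n+1}}\ge x_n\Big(1+\frac{v_{n+1}-v_n}{v_{n+1}}\Big).$$
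The series $\sum(v_{n+1}-v_n)/v_{n+1}$ diverges since $v_n\nearrow\infty$. So
$x_n$ is eventually $1/2$. \qed

\section{The $G_\delta$ set}
In this section $1\le r\le\infty$.

\begin{definition}
Let $\mathcal B(\varphi,\eps)$ be the set of those $f\in F_\alpha^r$ for which
there is a finite family of open arcs $J$ with $\sum\varphi(\abs J)<\eps$ and
$\mu_f(\bigcup J)>1-\eps$.
\end{definition}

\begin{lemma}\label{lG}
The set $O_\alpha$ is dense in $F_\alpha^r$. The sets
$\mathcal B(\varphi,\eps)$ are $C^0$ open, and $\mu_f\perp\HH^\varphi$ for
$f\in\bigcap_j\mathcal B(\varphi,2^{-j})$. If $R_\alpha$ lies in the $C^r$
closure of $\mathcal B(\varphi,\eps)$ for every $\eps>0$, then all these sets
are $C^r$ dense.
\end{lemma}

{\sc Proof}. Let $f\in F_\alpha^r$. Since $\alpha$ is irrational, it lies
strictly between the rotation numbers of $R_{-\delta}f$ and $R_\delta f$ for
$\delta>0$. So for any $g\in F^\infty$ close to $f$, some $R_tg$ with
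$\abs t<\delta$ belongs to $F_\alpha^\infty$. Theorem \ref{ty} now gives the
first assertion.

By unique ergodicity $f\mapsto\mu_f$ is weakly continuous in the $C^0$
topology, which gives the openness. If $f$ is in the intersection, the upper
limit of the corresponding unions of arcs is $\HH^\varphi$-null and has full
measure. Finally, for $h\in F^\infty$ and $L=\norm{Dh}_0$, we have
$h\mathcal B(\varphi,\eps/L)h^{-1}\subset\mathcal B(\varphi,\eps)$. So under
the last hypothesis the closure of $\mathcal B(\varphi,\eps)$ contains
$O_\alpha$. \qed

\section{Renormalization}
Here we bound $\rho_n(f)$ from below for $2<r<\infty$. In this section a $C^r$
map is any map whose norm $\norm\cdot_r$ is locally finite, and $O_r(\eps)$
denotes a function of norm $\norm\cdot_r\le C\eps$. The constants $C$ do not
depend on $\alpha$.

We call $\norm{Nf}_s$ the {\em size} of $f$. A {\em renormalization of level
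$n$} of $f$ is a map $g=\Phi f_n\Phi^{-1}$, where $\Phi$ is a $C^r$
diffeomorphism of $\R$, possibly decreasing, such that
$\Phi f_{n-1}\Phi^{-1}=T^{-1}$. It is a circle diffeomorphism of rotation
number $\theta_n$. We have $g_j=\Phi f_{n+j}\Phi^{-1}$, and the role of
$\alpha_j$ is played by $\alpha_{n+j}/\alpha_{n-1}$. The map $f$ is its own
renormalization of level $0$.

\begin{lemma}\label{l41}
Let $n\ge1$, and let $f$ have size at most $\eta$. Assume that $Df_{n-1}$ and
$Df_n$ are within $1/100$ of $1$, and that $\eta$ and $\norm{m_{n-1}}_0$ are
at most $C_0\Lambda$, where $\Lambda\le1$. Then in any chart of level $n$,
both $[D^kA]_\gamma$ and $[D^kB]_\gamma$ are at most $C\eta\Lambda^s$ on
$[-1,1]$, where $C$ depends only on $r$ and $C_0$.
\end{lemma}

{\sc Proof}. Identify each $J_i$ affinely with $[0,\Lambda]$. Since
$\abs{J_i}\le C\Lambda$, the map $f:J_i\to J_{i+1}$ becomes a diffeomorphism
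$g$ with $\norm{Ng}_s\le C\eta\abs{J_i}/\Lambda$. By (\ref{eJ}) and Lemma
\ref{lC}, the composition $G$ of the first $q_{n-1}$ or $q_n$ of these maps
satisfies $\norm{D^2G}_s\le C\eta/\Lambda$. Going back to the chart multiplies
the top seminorm by at most $C\Lambda^{r-1}$. \qed

\begin{lemma}\label{l42}
Assume that in some $C^r$ coordinate we have $f_{n-1}=T+O_r(\eps)$ and
$f_n=B_1+O_r(\eps)$ on $[-10,10]$, where $\norm{B_1-\id}_0\le3$,
$\norm{B_1}_{k+2}\le C$ and $\abs{D^{k+1}B_1}\le C\eps$. If $\eps$ is small,
then $f$ has a renormalization of level $n$ and size $O(\eps)$. In the given
coordinate, $\Phi(0)=0$ and $\Phi=-\id+O_r(\eps)$ on $[-7,7]$.
\end{lemma}

{\sc Proof}. Take a smooth function $\chi$ equal to $0$ on $(-\infty,1/3]$ and
to $1$ on $[2/3,\infty)$. Put $\Psi=(1-\chi)\,\id+\chi\cdot(Tf_{n-1}^{-1})$
near $[0,1]$. Then $\Psi f_{n-1}=T\Psi$ near $0$. This relation extends $\Psi$
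to a diffeomorphism of the whole line, and $\Psi=\id+O_r(\eps)$ on $[-7,7]$.
Thus $g=\Psi f_n\Psi^{-1}$ equals $B_1+O_r(\eps)$ on $[-2,2]$, and
$[D^kg]_\gamma\le C\eps$ there. The functions $D^j(g-\id)$, $1\le j\le k$, are
periodic with mean zero. So they are all $O(\eps)$. Take $\Phi=-\Psi$. \qed

\begin{corollary}\label{c43}
Any $f\in F_\alpha^\infty$ has renormalizations of arbitrarily small size.
\end{corollary}

{\sc Proof}. Apply Lemma \ref{l41} at all base points, with $r+1$ in place of
$r$ and with $\Lambda=1$. It shows that $[D^{k+1}A]_\gamma$ and
$[D^{k+1}B]_\gamma$ stay bounded on $[-10,10]$ as $n\to\infty$. By (\ref{eH})
and interpolation, $A-T$ and $B-\id-B(0)$ tend to $0$ in $C^{k+1}$. Now use
Lemma \ref{l42}. \qed

\medskip
The next lemma is the main estimate. Lemma \ref{l41} gains the factor
$\Lambda^s$ only in the top order. We remove the terms of lower order by a
polynomial change of coordinate.

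\begin{lemma}\label{l44}
There is $\eta_0=\eta_0(r)>0$ with the following property. If $f$ has size at
most $\eta\le\eta_0$, then for any $n\ge1$ and $j\ge0$ it has a
renormalization $g$ of level $n$ such that
$$
\norm{Ng}_s\le C\eta\max\{\eta,\alpha_{n-1}\}^s,\qquad
\rho_{n+j}(f)\ge(1-C\eta^{1/k})\,\rho_{n-1}(f)\,\rho_j(g).
$$
\end{lemma}

{\sc Proof}. Put
$$
\Lambda=\max\{\eta,\alpha_{n-1}\},\quad\omega=\Lambda^{s/k},\quad
\xi=\eta/\omega,\quad\eps=\eta\Lambda^s=\xi\omega^{k+1}.
$$
Since $s\le k-1$, the number $\xi\le\eta^{1/k}$ is small. Use the chart of
level $n$ at a minimum point $x$ of $m_{n+j}$, and let $G$ be $A$ or $B$.
Denjoy's inequality gives $\abs{DG-1}\le C\eta$. Hence $m_{n-1}\le C\Lambda$
everywhere, and $m_{n-1}/m_{n-1}(x)\in[1/2,2]$ on $\{\abs t\le20/\omega\}$. By
Lemma \ref{l41}, applied at every point of this range,
$[D^kG]_\gamma\le C\eps$ on each of its subintervals of length $1$.

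Let $G_0$ be the Taylor polynomial of $G$ at $0$ of degree $k$. Then
$G=G_0+O_r(\eps)$ on $[-20,20]$. For $\abs t\le1/\omega$ we have
$\abs{D^kG(t)-D^kG(0)}\le C\eps/\omega$, and therefore
$\abs{DG-DG_0}\le C\eps\omega^{-k}=C\eta$. So the polynomial $DG_0-1$ is
$O(\eta)$ on $[-1/\omega,1/\omega]$. It follows that
$$A_0(t)=t+a(\omega t),\qquad B_0(t)=t+b(\omega t),$$
where $a-1$ and $b-B(0)$ are polynomials with coefficients $O(\xi)$.

For a polynomial $W$ of degree at most $k+1$ with $W(0)=0$, put
$$
\mathcal L_aW(y)=\frac{W(y+\omega a(y))-W(y)}\omega
=a(y)\int_0^1DW(y+u\omega a(y))\,du.
$$
The map $DW\mapsto\mathcal L_1W$ is unipotent on the polynomials of degree at
most $k$, and its inverse is bounded uniformly in $\omega\in(0,1]$. The
truncation of $\mathcal L_a$ to degree $k$ differs from $\mathcal L_1$ by
$O(\xi)$. So there is $W=\id+O(\xi)$ such that $\mathcal L_aW-1$ is divisible
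by $y^{k+1}$. The coefficients of $\mathcal L_aW-1$ are $O(\xi)$.

Let $\Pi(t)=W(\omega t)/\omega$. It is a polynomial $\id+O(\xi)$, and
$$\Pi A_0(t)-\Pi(t)=\mathcal L_aW(\omega t)=1+O_r(\xi\omega^{k+1}).$$
Thus $\Pi A\Pi^{-1}=T+O_r(\eps)$ on $[-10,10]$. Likewise
$\Pi B\Pi^{-1}=B_1+O_r(\eps)$, where
$$B_1(t)=\Pi B_0\Pi^{-1}(t)=t+(\mathcal L_bW)(W^{-1}(\omega t)).$$
The function $(\mathcal L_bW)\circ W^{-1}-B(0)$ is $O(\xi)$ in $C^{k+2}$ on
$[-10,10]$. Hence $\abs{D^{k+1}B_1}\le C\xi\omega^{k+1}=C\eps$, and Lemma
\ref{l42} yields $g$ of size $O(\eps)$.

In the original chart $\Phi(0)=0$, and $\abs{D\Phi}=1+O(\xi)$ on $[-2,2]$.
Since $\abs{g_j(0)}<1$, we get
$m_{n+j}(x)\ge(1-C\xi)\,m_{n-1}(x)\abs{g_j(0)}$. This gives the second
inequality. \qed

\begin{lemma}\label{l45}
If $f$ has size at most $\eta\le\eta_0$, then
$$\rho_j(f)\ge1-C\eta/\alpha_j\quad(j\ge0),\qquad
\rho_0(f)\ge(1+C\eta/\alpha)^{-1}.$$
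\end{lemma}

{\sc Proof}. The periodic function $m_j$ is $C\eta$-Lipschitz and takes the
value $\alpha_j$. This gives the first inequality, and also the second if
$\eta/\alpha$ is small. Let $m=m_0(x)$ be the minimum of $m_0$. Since
$\abs{D^2f}\le2\eta$, we have $m_0\le2m$ on $[x,x+w]$, where
$w=\min\{1,\sqrt{m/\eta}\}$. The orbit of $x$ passes $x+1$ in
$a_1+1\le2/\alpha$ steps, so $w\le4m/\alpha$. Hence
$\rho_0\ge\min\{1/4,\alpha/16\eta\}$, which settles the remaining case. \qed

\begin{proposition}\label{plow}
Let $1/2\le\lambda<1$, and let $(v_n)_{n\ge n_0}$ be an $r$-sequence with
$v_{n_0}$ sufficiently large in terms of $r$ and $\lambda$. If
$f\in F_\alpha^r$ has a renormalization of level $n_0$ and size at most
$e^{-sv_{n_0}}$, then
$$\inf_{n\ge n_0}\rho_n(f)\,P_n[\lambda]>0.$$
\end{proposition}

{\sc Proof}. We group the levels into blocks, so that the constant of Lemma
\ref{l44} is not paid too often. Given $n_i$, put $V_i=v_{n_i}$. If
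$b_{n_i}>sV_i/2$, call $i$ a {\em jump} and let $n_{i+1}=n_i+1$. Otherwise let
$n_{i+1}$ be the largest $n$ with $\log(q_n/q_{n_i})\le sV_i/2$. Put
$l_i=\log(q_{n_{i+1}}/q_{n_i})$. The recursion gives
$$V_{i+1}=V_i+\min\{l_i,sV_i\},\qquad V_{i+2}\ge(1+s/2)V_i.$$
Define $\lambda_0=1$, $\lambda_{i+1}=\lambda_i-C_1/V_{i+1}$ and
$\eta_i=e^{-s\lambda_iV_i}$. Since $\sum1/V_i\le C/V_0$, we may assume that
$\lambda_i\ge(1+\lambda)/2$, and that every $\eta_i$ is small enough for
Lemmas \ref{l44} and \ref{l45}. For a suitable $C_1=C_1(r)$ we have
$$C\eta_i\max\{\eta_i,2e^{-l_i}\}^s\le2^sCe^{-s\lambda_iV_{i+1}}
\le\eta_{i+1}.$$

Let $g^{(0)}$ be the given renormalization. Its conjugacy $\Phi$ is
bi-Lipschitz on compact sets, so $\rho_n(f)/\rho_{n-n_0}(g^{(0)})$ is bounded
away from $0$. Fix $n$, with $n_p\le n<n_{p+1}$. Lemma \ref{l44} produces
successive renormalizations $g^{(i)}$, of rotation number $\theta_{n_i}$ and
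size at most $\eta_i$, such that
$$
\rho_{n-n_0}(g^{(0)})\ge\prod_{i=0}^p(1-C\eta_i^{1/k})\,\rho_{j_i}(g^{(i)})
\quad\mbox{for some }0\le j_i<n_{i+1}-n_i.
$$
Now use Lemma \ref{l45}. If $i$ is not a jump, then
$\rho_{j_i}(g^{(i)})\ge1-C\eta_ie^{l_i}\ge1-Ce^{-sV_i/4}$. If $i$ is a jump,
then $j_i=0$ and
$$
\rho_0(g^{(i)})^{-1}\le1+C\eta_ie^{b_{n_i}}
\le e^{(b_{n_i}-\lambda sV_i)^+}\big(1+Ce^{-(1-\lambda)sV_i/2}\big).
$$
All the error terms are small and summable in $i$, and the proposition
follows. \qed

\section{Construction of the conjugacies}
5.1. \ \ Below $C^2$ a single conjugation is enough.

\begin{proposition}\label{psmall}
Let $1\le r<2$, $0<d\le1$ and $\eps>0$. Then $R_\alpha$ lies in the $C^r$
closure of $\mathcal B(t^d,\eps)$.
\end{proposition}

{\sc Proof}. Fix $b\in(r-1,1)$ and a small $\kappa>0$. Let $\phi^\tau$ be the
flow of a smooth vector field supported in $(0,1)$ and equal to $1/2-t$ on
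$[\kappa,1-\kappa]$. The tiling in 2.1 for $R_\alpha$ consists of two towers.
On a tower of total length less than $\kappa$, put $h=\id$. On any other
tower, with $q$ floors of length $l\ge\kappa/q$, identify each floor affinely
with $[0,1]$ and put
$$h=\phi^{\tau_i}\ \mbox{ on the $i$-th floor},\qquad
\tau_i=q^{-b}\min\{i,q-i\}.$$
The top floors are mapped by $R_\alpha$ into the bases, where $h=\id$. So
$hR_\alpha h^{-1}=R_\alpha u$, where $u=\phi^{\tau_{i+1}-\tau_i}$ on the
$i$-th floor. There $\norm{u-\id}_r=O(q^{-b}l^{1-r})$, which tends to $0$ as
$n\to\infty$.

Take the intervals $[\kappa,1-\kappa]$ in the floors with
$\min\{i,q-i\}\ge\kappa q$. For large $n$ their total length is at least
$1-6\kappa$, and this is the invariant measure of their image by $h$. Each of
them has an image of length at most $\exp(-\kappa q^{1-b})$. Finally
$q\exp(-d\kappa q^{1-b})\to0$. \qed

\bigskip
5.2. \ \ Now let $2\le r<\infty$ and $n\ge2$, and write $q=q_n$ and
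$\theta=\theta_n$. The {\em floors} are the arcs
$E_i=R_\alpha^iI_{n-1}(0)$, $0\le i<q$, of the tiling for $R_\alpha$. Give
$E_0$ the chart of level $n$ at $0$, and transport this coordinate
$t\in[0,1]$ to the other floors by $R_\alpha$. From the top floor to the chart
of $E_0$, the rotation reads $t\mapsto t-\theta$. The rest of the circle has
length at most $\theta$. It consists of arcs of length $\alpha_n$, attached to
distinct floors.

Put $\bar r=\lceil r\rceil+1$. We say that $H\in F^\infty$ is {\em $n$-tame}
if
$$\abs{D^j\log DH}\le\alpha_{n-1}^{-j}\qquad(1\le j\le\bar r).$$
Then $H$ is also $(n+1)$-tame, and $DH$ varies by a bounded factor on any arc
of length $2\alpha_{n-1}$. So the lengths $L_i=\abs{H(E_i)}$ satisfy
\begin{equation}\label{eL}
\sum L_i\ge1-C\theta,\qquad
\sum L_i^{r-1}\asymp q^{2-r}\int_{S^1}(DH)^{r-1},
\end{equation}
where $\asymp$ means that the ratio lies between $c$ and $C$.

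Let $0<\kappa<1/100$. We write $X\lesssim Y$ for $X\le C\kappa^{-C}Y$. We
write $X\ll Y$ if $C\kappa^{-C}X\le Y$ for a sufficiently large $C=C(r)$.
Given $\ell>0$, put
$$
\beta=\begin{cases}1&(r>2),\\1/4&(r=2),\end{cases}\qquad
\omega=\theta\ell^{-\beta},\qquad\wt=\abs{t-1/2}+\ell.
$$

\begin{lemma}\label{lstep}
Let $H$ be $n$-tame, $\theta\ll\ell\ll1$, and let $w_i\ge0$ $(0\le i<q)$ have
sum $1$. There is $h\in F^\infty$, preserving each floor and equal to the
identity elsewhere, such that $\tilde H=Hh$ is $(n+1)$-tame and the following
hold.

{\rm(a)} $D\tilde H\lesssim\ell^{-1}DH$ everywhere. Moreover
$D\tilde H\lesssim\ell\,DH$ on a set $G$ of length at least $1-6\kappa$, which
consists of one interval in each floor.

{\rm(b)} $\tilde HR_\alpha\tilde H^{-1}=HR_\alpha H^{-1}U$, where $U$ is
supported in the interiors of those $H(E_i)$ for which $w_i>0$.

{\rm(c)} If $r>2$, then
$$\norm{U-\id}_r\lesssim\omega\max_iw_iL_i^{1-r},\qquad
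\int(D\tilde H)^{r-1}\ge c\,\ell^{-s}\int(DH)^{r-1}.$$

{\rm(d)} If $r=2$, then at the point $H(t)$, $t\in E_i$, we have
$\abs{DU-1}\lesssim w_i\omega$ and
$$
\abs{D^jU}\lesssim w_iL_i^{1-j}\omega\wt^{5/4-j}\ \ (j=2,3),\qquad
\alpha_nD\tilde H\circ\tilde H^{-1}\lesssim L_i\omega\wt^{5/4}.
$$
\end{lemma}

{\sc Proof}. First we construct a flow with a bottleneck of width $\ell$. Take
a smooth $\chi:\R\to[0,1]$ which is $1$ outside $[\kappa,1-\kappa]$ and $0$ on
$[2\kappa,1-2\kappa]$, with $D^j\chi=O(\kappa^{-j})$. Put
$$y(t)=\chi(t)+(1-\chi(t))\,\Gamma\,\big((t-1/2)^2+\ell^2\big)^{(1+\beta)/2},$$
where $\Gamma>0$ is determined by $\int_0^1dt/y=1$. The integral over
$[2\kappa,1-2\kappa]$ is $\asymp\Gamma^{-1}\ell^{-\beta}$, so
$\Gamma\ge c\ell^{-\beta}$. Then $y\ge1$ on the rest of $[0,1]$, which
contributes at most $4\kappa$. Hence $\Gamma\asymp\ell^{-\beta}$.

Define $h_*$ by $h_*^{-1}(t)=\int_0^tdt/y$. It is the identity outside
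$[\kappa,1-\kappa]$, and $Dh_*=y\circ h_*$. The interval
$G_*=h_*^{-1}[1/2-w,1/2+w]$ has length at least
$1-4\kappa-C(\ell/w)^\beta$. For $w=C\kappa^{-1/\beta}\ell$ we get
$\abs{G_*}\ge1-5\kappa$, and $Dh_*\lesssim\ell$ on $G_*$.

The vector field $Y=\theta y$ has the flow
$\phi^\tau(t)=h_*(h_*^{-1}(t)+\tau\theta)$. Put
$$\Psi=\phi^{-1}+\theta-\id=\theta-\int_0^1Y\circ\phi^{-\tau}\,d\tau.$$
This function is supported in $(0,1)$, since $\theta<\kappa$. For
$j\le\bar r+1$ we have $\abs{D^jY}\lesssim\omega\wt^{1+\beta-j}$. If the
interval of radius $\wt/2$ about $t$ is magnified to unit size, then $Y$
becomes a vector field of $C^{\bar r+1}$ norm $\lesssim\omega\ll1$, whose flow
is close to the identity for $\abs\tau\le1$. Consequently
\begin{equation}\label{ePsi}
\abs\Psi\lesssim\omega,\qquad\abs\Psi\le\wt/2,\qquad
\abs{D^j\Psi}\lesssim\omega\wt^{1+\beta-j}\quad(1\le j\le\bar r+1),
\end{equation}
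where the second inequality uses $\theta\ll\ell$. If $\beta=1$, then
$\norm Y_{\bar r+1}\lesssim\omega$, and so
$\norm\Psi_{\bar r+1}\lesssim\omega$.

Next we distribute $\Psi$ over the floors. Let
$\psi_i=\id+(w_0+\dots+w_{i-1})\Psi$ for $0\le i\le q$. Define $h=\psi_ih_*$
on $E_i$, and $h=\id$ elsewhere. Then $hR_\alpha h^{-1}=R_\alpha u$, where
$$u=\psi_{i+1}\psi_i^{-1}=\id+e_i\ \mbox{ on }E_i,\qquad
e_i=w_i\Psi\circ\psi_i^{-1},$$
and $u=\id$ elsewhere. This is clear on $E_i$ for $i<q-1$. On the top floor it
is the identity $h_*(h_*^{-1}(t)-\theta)=\psi_q(t)-\theta$. The remaining arcs
enter the floors through $[1-\theta,1]\subset E_0$, where $h=\id$. Thus (b)
holds with $U=HuH^{-1}$.

On each floor $D\tilde H\asymp Dh_*\cdot DH$. This gives (a), with $G$ the
union of the copies of $G_*$. It also gives the last estimate in (d). For
$r>2$ we have $\int_0^1(Dh_*)^{r-1}=\int_0^1y^s\ge c\ell^{-s}$, and the second
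estimate in (c) follows from (\ref{eL}).

Let $\hat H$ be the map $H:E_i\to H(E_i)$, with both arcs identified affinely
with $[0,1]$. By tameness $\hat H^{\pm1}$ are bounded in $C^{\bar r+1}$. In
this coordinate
$$(U-\id)\circ\hat H=e_i\int_0^1D\hat H\circ(\id+\tau e_i)\,d\tau.$$
The estimates of $U$ in (c) and (d) follow from those of $\Psi$, after scaling
$[0,1]$ back to length $L_i$.

It remains to check the tameness, which is clear off the floors. On $E_i$, the
function $\log D\tilde H$ equals $(\log D(\hat H\psi_i)+\log y)\circ h_*$ up
to a constant. The map $h_*$ carries the derivation
$\alpha_nD=\pm\theta\,d/dt$ to $\pm Y\,d/dt$. Now
$$Y\,D\log y=DY,\qquad\abs{D^jY}\lesssim\omega\wt^{1-j},\qquad
\abs{D^j\log D(\hat H\psi_i)}\lesssim\wt^{-j}.$$
Hence $\alpha_n^j\abs{D^j\log D\tilde H}\lesssim\omega^j\ll1$ for
$1\le j\le\bar r$. \qed

\begin{lemma}\label{lcov}
Let $H$ be $n$-tame, with $DH\le1/P$ on a set $X$. Then $H(X)$ is covered by
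$q_n$ arcs of length $C/(q_nP)$. In the situation of Lemma \ref{lstep},
$\tilde H(X\cap G)$ is covered by $q_n$ arcs of length $\lesssim\ell/(q_nP)$.
\end{lemma}

{\sc Proof}. On an arc of length at most $1/q_n$ which meets $X$, we have
$DH\le C/P$. For the first assertion cut the circle into $q_n$ equal arcs. For
the second use the floors and (a). \qed

\bigskip
5.3. \ \ For $r>2$ we put most of the perturbation on the long floors. By (c)
each step creates long floors, which make the next step cheaper. This is the
origin of the recursion (\ref{eQ}).

\begin{proposition}\label{pup}
Let $r>2$, $\lambda>1$ and $0<\kappa<1/100$. Let $K$ be sufficiently large,
and $v_n=\log Q_n$. Then for any $n\ge2$ there are $f\in O_\alpha$ with
$\norm{Nf}_s\le CK^{-s}$, and $q_n$ arcs of length at most
$C/(q_nP_n[\lambda])$ whose union has $\mu_f$-measure at least $1-6\kappa$.
\end{proposition}

{\sc Proof}. Let $n_1<n_2<\cdots$ be the indices with $b_n>sv_n$. Then
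$v_{n_j}\ge(1+s)^{j-1}\log K$, and $n_1\ge2$ for large $K$. For a constant
$M=M(r,\kappa)$ to be chosen, define $u_0=\log K$ and $u_{n+1}=u_n+b_n-e_n$,
where
$$e_{n_j}=(b_{n_j}-su_{n_j}-Mj)^+,\qquad e_n=0\ \mbox{ for the other }n.$$
Put $Z_n=\exp\sum_{i<n}e_i$. Then $u_n=\log(Kq_n/Z_n)$, and $u_n$ is
nondecreasing. The quantity $\max\{1,u_n/v_n\}$ can increase only at the steps
$n_j$, and then by at most $Mj/v_{n_j}$. The sum of these increments is
$O(M/\log K)$. So for large $K$ we have $su_{n_j}+Mj\le\lambda sv_{n_j}$ for
all $j$. Hence $Z_{n+1}\ge P_n[\lambda]$.

Starting from $H_2=\id$, we construct $n$-tame maps $H_n$ such that
$\int(DH_n)^{r-1}\ge Z_n^s$, and such that $DH_n\le1/Z_n$ on the intersection
of the sets $G$ used so far. If $e_n=0$, let $H_{n+1}=H_n$. If $n=n_j$ and
$e_n>0$, apply Lemma \ref{lstep} to $H_n$, with $2^{-j}\kappa$ in place of
$\kappa$ and with
$$\ell=e^{-e_n-M_1j},\qquad w_i=L_i^{r-1}\Big/\sum_lL_l^{r-1}.$$
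The constants implicit in $\lesssim$ and $\ll$ are at most $e^{M_0j}$, where
$M_0=M_0(r,\kappa)$. Choose $M_1$ large in terms of $M_0$ and $r$. Then
$\ell\ll1$, and (a) and (c) give the two required properties of
$H_{n+1}=\tilde H$. Since $\theta_n\le2e^{-b_n}$, and by (\ref{eL}),
$$\omega=\theta_n/\ell\le2e^{-su_n-(M-M_1)j},\qquad
\sum L_i^{r-1}\ge c(Z_n/q_n)^s=cK^se^{-su_n}.$$
So for large $M$ the hypothesis $\theta_n\ll\ell$ is satisfied, and
$\norm{U-\id}_r\le2^{-j}K^{-s}$.

Let $f=H_{n+1}R_\alpha H_{n+1}^{-1}$. It is the composition of $R_\alpha$ and
the maps $U$, so Lemma \ref{lC} gives $\norm{Nf}_s\le CK^{-s}$. The
intersection of the sets $G$ has length at least $1-6\kappa$. By Lemma
\ref{lcov}, applied to $H_n$, its image by $H_{n+1}$ is covered by $q_n$ arcs
of length $C/(q_nZ_{n+1})$. \qed

\section{The class $C^2$}
6.1. \ \ We begin with the lower bound.

\begin{proposition}\label{p2low}
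For any $f\in F_\alpha^2$ and $p>2$,
$$\log(1/\rho_n(f))\le\frac p2\log P_n^*+o(\log q_n).$$
\end{proposition}

Fix a point $x$, and put $\sigma=1/p$ and $y_n=m_n(x)/m_{n-1}(x)$. In this
paragraph the constants may depend on $f$ and $p$, all estimates are uniform
in $x$, and only sufficiently large levels are considered.

By (\ref{eH}), $A$ and $B$ are close on compact sets to the translations by
$1$ and $-y_n$. For positive integers $L$ and integers $l$, the sign of
$A^lB^L(0)$ is that of $l-L\theta_n$. Taking for $l$ the two integers next to
$L\theta_n$, we get $\abs{y_n-\theta_n}\le1/L+o(1)$. Thus
\begin{equation}\label{ey}
y_n=\theta_n+o(1),\quad\mbox{and so}\quad m_{n+2}\le\tfrac23m_n.
\end{equation}

Consider the dyadic arcs of $S^1$, and their rotations by $1/3$. In generation
$j$ the endpoints of the two grids are at least $2^{-j}/3$ apart. So each
short arc $J$ lies in an arc $J^*$ of one of the grids, with
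$\abs{J^*}\le6\abs J$. Let $c(J)$ be the mean of $Nf$ on $J^*$, and let $e(J)$
be the least number such that
$$\Big\lvert\int_a^b(Nf-c(J))\Big\rvert\le e(J)\Big(\frac{b-a}{\abs J}\Big)^\sigma
\quad\mbox{for all }[a,b]\subset J.$$
With the arcs $J_i$ of level $n$ from 2.1, put
$\eps_n=\norm{m_{n-1}}_0+\sum_{i<q_n}e(J_i)$.

\begin{lemma}\label{l62}
We have $\sum_n\eps_n^2\le C$.
\end{lemma}

{\sc Proof}. On $J^*$ expand $Nf-c(J)=\sum_{I\subset J^*}\hat N_I\chi_I$ in
the $L^2$ normalized Haar functions of the grid. The integral of $\chi_I$ over
$[a,b]$ has modulus at most $(b-a)^\sigma\abs I^{1/2-\sigma}$, and it is
nonzero for at most two arcs $I$ of each generation. The Cauchy--Schwarz
inequality gives
$$\frac{e(J)^2}{\abs J}\le C\sum_{I\subset J^*}\hat N_I^2
\Big(\frac{\abs I}{\abs{J^*}}\Big)^{1/2-\sigma}.$$
If $J_i$ has level $n$, then $m_{n-1}\asymp\abs{J_i^*}$ on all of $J_i^*$, by
(\ref{eH}) and (\ref{eJ}). By (\ref{ey}), a given arc of a grid therefore
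occurs as $J_i^*$ for boundedly many $n$. For each $n$ it occurs for boundedly
many $i$, because the $J_i$ have bounded overlap. Since $\sigma<1/2$, we
obtain
$$\sum_n\Big(\sum_ie(J_i)\Big)^2\le3\sum_n\sum_i\frac{e(J_i)^2}{\abs{J_i}}
\le C\int_{S^1}(Nf)^2.$$
The terms $\norm{m_{n-1}}_0$ decay geometrically. \qed

\begin{lemma}\label{l63}
If $a=a_{n+1}\ge3$, then
$\theta_n/y_n\le C\min\{a,\ \max\{1,a\eps_n\}^p\}$.
\end{lemma}

{\sc Proof}. Let $X_i:[-1,1]\to J_i$ be $f^i$ as a function of the chart
coordinate, and let $c_i=c(J_i)$. By (\ref{eJ}) we have
$\abs{DX_i}\asymp\abs{J_i}$ and $\abs{D^2X_i}\le C\abs{J_i}$ for $i\le q_n$.
The definition of $e(J)$ gives
$$\log\abs{DX_i}=\sum_{j<i}c_jX_j+\Omega_i,\qquad[\Omega_i]_\sigma\le C\eps_n.$$
So the bounded function $\xi=\sum_{i<q_n}c_iDX_i$ satisfies
$$D\xi=\frac12\xi^2-\frac12\sum_i(c_iDX_i)^2+\sum_ic_i\,DX_i\,D\Omega_i.$$
The second term is $O(\eps_n)$. The integral of the third over any interval is
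$O(\eps_n)$, as one sees by integrating by parts. By Gronwall's inequality,
$\norm\xi_0\le C(\min\abs\xi+\eps_n)$.

Since $A$ and $B$ commute,
$$\log DB(1)-\log DB(0)=\log DA(-y_n)-\log DA(0)=O(y_n).$$
The left side is $\int_0^1\xi+O(\eps_n)$. Hence
$\norm\xi_0\le C(y_n+\eps_n)$, and so $[DB]_\sigma\le C(y_n+\eps_n)$ on
$[-1,1]$. The function $Z(t)=t-B(t)$ is positive, and $Z(0)=y_n$. Therefore
$$Z(t)\le Z(t)+Z(-t)\le Cy_n+C\eps_n\abs t^{1+\sigma}.$$
Thus $Z\le Cy_n$ on $[0,w]$, where
$w=\min\{1,(y_n/\eps_n)^{1/(1+\sigma)}\}$. But $B^{-a-1}(0)>1$, and
$B^{-1}(t)-t\le2Z(t)$. It follows that $w\le Cay_n$. This means that
$ay_n\ge c\min\{1,(a\eps_n)^{-p}\}$.

The bound $\abs{D^2B}\le C$ gives likewise $Z(t)\le2y_n+Ct^2$, and then
$a^2y_n\ge c$. \qed

\medskip
{\sc Proof of Proposition \ref{p2low}}. Up to a bounded term,
$\log(\alpha_n/m_n(x))$ is the sum of the $\log(\theta_j/y_j)$ over the large
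$j\le n$. Fix $L\ge3$. By (\ref{ey}) the indices with $a_{j+1}\le L$
contribute $o(n)$, which is $o(\log q_n)$. There are at most
$1+\log q_n/\log L$ other indices. Let $S$ consist of those among them with
$a_{j+1}\eps_j>1$. By Lemma \ref{l63} each of the other indices contributes at
most $C$, plus, if $j\in S$, the amount
$$\frac p2\log\min\{a_{j+1},a_{j+1}^2\eps_j^2\}\le
\frac p2\log\min\Big\{a_{j+1},\frac{a_{j+1}^2}{\#S}\Big\}
+\frac p2\,\eps_j^2\,\#S.$$
By Lemma \ref{l62} the total is at most
$\frac p2\log P_n^*+C\log q_n/\log L+o(\log q_n)$. Since $L$ is arbitrary, the
proof is complete. \qed

\bigskip
6.2. \ \ For the upper bound we cannot afford perturbations whose $C^2$ norms
are summable. Instead we use that their second derivatives are almost
orthogonal, and we do not perturb where the sum has already become large.

\begin{proposition}\label{p2up}
Let $0<\eps,\kappa<1/100$. For any $n\ge2$ there are $f\in O_\alpha$ with
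$\norm{Nf}_0\le3\eps$, and $q_n$ arcs of length at most
$q_n^{-1+o(1)}(P_n^*)^{-1+2\sqrt\kappa}$ whose union has $\mu_f$-measure at
least $1-12\sqrt\kappa$.
\end{proposition}

{\sc Proof}. Here the constants may depend on $\kappa$. Let $S$ realize the
maximum $P_n^*$, and let $z_m$ ($m\in S$) be the factors of the product. By
maximality all $z_m\ge1$, so $a_{m+1}^2\ge\#S$ for $m\in S$. Since
$q_n\ge a_1\cdots a_n$, this implies $\#S=o(\log q_n)$.

Let $\tau>0$ be small in terms of $\eps$, $\kappa$ and $\alpha$. Let
$n_1<n_2<\cdots$ be the elements $m$ of $S$ with $z_m\ge\tau^{-2}$. They are
at least $2$. Put $\ell_j=1/(\tau z_{n_j})$,
$\zeta_j=\theta_{n_j}\ell_j^{-1/2}$ and $\zeta_0=0$. Then
\begin{equation}\label{ez}
\ell_j\le\tau,\qquad\theta_{n_j}/\ell_j\le\tau,\qquad\sum\zeta_j^2\le\tau,
\qquad\prod\ell_j\le\tau^{-2\#S}/P_n^*.
\end{equation}
Starting from $H_0=\id$, we obtain $H_j$ from $H_{j-1}$ by Lemma \ref{lstep},
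at level $n_j$ and with $\ell=\ell_j$. Notice that $\omega\le\zeta_j$. We
shall choose the weights so that $N_j=N(H_jR_\alpha H_j^{-1})$ satisfies, for
$j\ge1$,

\smallskip
(i) $\abs{N_j}\le3\eps$,

\smallskip
(ii) $\alpha_{n_j}\big(\abs{D(N_j\circ H_j)}+DH_j\big)\le C_1\zeta_j$,

\smallskip
(iii) $\int N_j^2\le\int N_{j-1}^2+C_2(\zeta_j^2+\zeta_{j-1}\zeta_j)$.

\smallskip
Assume these before the step $j$. Then $\int N_{j-1}^2\le2C_2\tau$. On each
arc $H_{j-1}(E_i)$ the oscillation of $N_{j-1}$ is at most
$C_1\zeta_{j-1}\le\eps$, and $\abs{DN_{j-1}}\le C/L_i$. Call the arc
{\em quiet} if $\abs{N_{j-1}}\le2\eps$ on it. On the other arcs
$\abs{N_{j-1}}\ge\eps$ throughout. By Chebyshev's inequality and (\ref{eL}),
the quiet arcs have total length at least $1/2$. Take $w_i$ proportional to
$L_i$ on the quiet arcs, and $w_i=0$ on the others. Then $w_i\le2L_i$, and (d)
gives on the $i$-th arc
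$$\abs{DU-1}\le CL_i\zeta_j,\qquad\abs{D^2U}\le C\omega\ell_j^{-3/4}\le C\tau,
\qquad\int\abs{D^2U}^2\le CL_i\zeta_j^2.$$
We have
$$N_j=(N_{j-1}\circ U)\,DU+NU,$$
and $N_j=N_{j-1}$ off the quiet arcs. This proves (i).

Differentiating, we get $\abs{DN_j}\le CL_i^{-1}(1+\omega\wt^{-7/4})$ on the
$i$-th arc. By the last estimate in (d), the left side of (ii) is at most
$$C(\omega+\omega^2\ell_j^{-1/2})=C(\omega+\zeta_j^2)\le C\zeta_j$$
on the floors. Off the floors it is at most $\theta_{n_j}$. The constant here
does not depend on $C_1$, since we only used $C_1\zeta_{j-1}\le1$. This proves
(ii).

For (iii), expand $\int N_j^2$ over the $i$-th arc. The square of $NU$
contributes at most $CL_i\zeta_j^2$. The other two terms vanish if $j=1$, so
let $j>1$. The square of the first summand contributes at most
$\int N_{j-1}^2+CL_i^2\zeta_j$, and $L_i\le C_1\zeta_{j-1}$ by (ii). The cross
term is $2\int(N_{j-1}\circ U)D^2U$. Since $\int D^2U=0$, it is at most
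$$2C_1\zeta_{j-1}\int\abs{D^2U}\le CL_i\zeta_{j-1}\zeta_j.$$
Summing over $i$ gives (iii), and the induction is complete.

Let $f=H_jR_\alpha H_j^{-1}$ for the last $j$. Let $H$ be the conjugacy
obtained after the steps with $n_j<n$, and let $G_j$ be the sets given by (a)
at these steps. By Markov's inequality, outside a set of length $6\sqrt\kappa$
we have
$$\sum_{n_j<n,\ x\notin G_j}\log(1/\ell_j)\le
\sqrt\kappa\sum_{n_j<n}\log(1/\ell_j).$$
At such points $x$, (a) gives
$DH(x)\le C^{\#S}\prod_{n_j<n}\ell_j^{1-2\sqrt\kappa}$. Apply Lemma \ref{lcov}
to $H$, using its second assertion if $n$ is one of the $n_j$. We obtain $q_n$
arcs of length at most $C^{\#S+1}q_n^{-1}\prod_j\ell_j^{1-2\sqrt\kappa}$,
whose union has measure at least $1-6\sqrt\kappa-6\kappa$. Now use (\ref{ez})
and $\#S=o(\log q_n)$. \qed

\section{Proof of the theorems}
7.1. \ \ {\sc Proof of Theorem \ref{t1}}. For $r>2$ let $r'$ be as in Lemma
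\ref{lv}.

(1) Given $r$ and $\eps$, apply Proposition \ref{pup} with $\lambda=2$,
$6\kappa<\eps$ and $K$ as large as we please. By Lemma \ref{lv} (2) the ratio
$P_n(r',2)/P_n[2]$ is bounded. So (\ref{estar}) gives
$$\liminf_{n\to\infty}\ q_n\varphi\big(C/(q_nP_n[2])\big)=0.$$
For a suitable $n$, the map $f$ of the proposition therefore belongs to
$\mathcal B(\varphi,\eps)$. Since $r$ and $K$ are arbitrarily large,
$R_\alpha$ lies in the $C^\infty$ closure of this set, and Lemma \ref{lG}
applies.

(2) Assume that the lower limit in (\ref{estar}) is positive for some $r$, and
let $f\in F_\alpha^\infty$. By Corollary \ref{c43}, Proposition \ref{plow}
applies to $f$ in class $C^{r'}$, with $\lambda=1/2$ and some $r'$-sequence.
Together with Lemma \ref{lv} (2), it shows that $\rho_n(f)P_n(r,2)$ is bounded
away from $0$. Lemma \ref{lF} completes the proof. \qed

\bigskip
7.2. \ \ {\sc Proof of Theorem \ref{t2}}. First we show that
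$\dim_H(\mu_f)\le\Delta_r(\alpha)$ on a residual set. Let
$\Delta_r(\alpha)<d\le1$. By Lemma \ref{lG} it suffices to approximate
$R_\alpha$ by elements of $\mathcal B(t^d,\eps)$. For $r<2$ this is
Proposition \ref{psmall}. For $r=2$ use Proposition \ref{p2up} with small
$\kappa$. For $r>2$ use Proposition \ref{pup} with $\lambda$ close to $1$. By
Lemma \ref{lv} (1),
\begin{equation}\label{elast}
\abs{\log P_n[\lambda]-\log P_n(r,K)}\le C\abs{\lambda-1}\log(Kq_n),
\end{equation}
and for each $K$ the lower limit in the definition of $\Delta_r(\alpha)$ is at
most $\Delta_r(\alpha)$. So in both cases the sum of the $d$-th powers of the
lengths of the $q_n$ arcs tends to $0$ along a subsequence, as required.

Next let $0<d<\Delta_r(\alpha)$. If $r=2$, Proposition \ref{p2low} with $p$
close to $2$ gives $q_n(\rho_n(f)/q_n)^d\to\infty$ for every
$f\in F^2_\alpha$. Hence $\dim_H(\mu_f)\ge d$ by Lemma \ref{lF}.

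If $r>2$, choose $\lambda<1$ close to $1$, and then $K$ large. Proposition
\ref{plow} with $n_0=0$ and (\ref{elast}) give the same conclusion for all
$f\in F^r_\alpha$ with $\norm{Nf}_s<K^{-s}$. The dimension is invariant under
smooth conjugation. So $\dim_H(\mu_f)\ge d$ on an open set containing
$O_\alpha$, which is dense by Lemma \ref{lG}. Let $d$ tend to
$\Delta_r(\alpha)$ along a sequence. \qed

\bigskip
7.3. \ \ {\sc Proof of Corollary \ref{c1}}. By (\ref{eP}) we have
$\log(q_nP_n(r,2))=\log q_{n+1}+O(\log q_n)$. This gives (2) and the ``if''
part of (1).

Assume that $\varphi(t)/t^d$ is unbounded near $0$ for every $d>0$. We
construct $\alpha$ in stages $j=4,5,\dots$. At the stage $j$ choose a very
small $t$ with $\varphi(t)\ge t^{1/j}$. Append partial quotients $1$ until
$q_n\ge t^{-1/j}$, and then put $a_{n+1}=q_n^{j-3}$. The resulting number is
Liouville. For these $n$ we have $q_nq_{n+1}\le1/t$, so that
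$q_n\varphi(1/(q_nP_n(3,2)))\ge1$. For the other $n$ we have
$P_n(3,2)=P_{n-1}(3,2)$, and by concavity the same quantity does not decrease.
Thus (\ref{estar}) fails. \qed

\bigskip
7.4. \ \ We finish with the consequences of Theorem \ref{t2} stated in the
introduction. From (\ref{eP}) and $a_{n+1}\le P_n^*\le q_{n+1}$ we get
$$\frac1{1+\nu}\le\Delta_r(\alpha)\le\frac1{\max\{1,\nu+2-r\}}
\qquad(2\le r<\infty).$$
So for $r\ge2$ the generic dimension vanishes exactly for the Liouville
numbers.

Let $a_n=\lceil n^b\rceil$ with $b>0$. For $r>2$ and large $K$ we have
$P_n(r,K)=1$ for all $n$, so $\Delta_r(\alpha)=1$. On the other hand
$\log q_n\sim b\,n\log n$ and
$$\log P_n^*=\big(\min\{b,(2b-1)^+\}+o(1)\big)\,n\log n.$$
Hence $\Delta_2(\alpha)$ equals $1$ for $b\le1/2$, equals $b/(3b-1)$ for
$1/2\le b\le1$, and equals $1/2$ for $b\ge1$. All these numbers have $\nu=1$,
so the Diophantine exponent does not determine the generic dimension.

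\end{document}
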